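\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\def\T{{\mathbb T}}
\def\D{{\mathbb D}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\ii{{\rm i}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\cp{\operatorname{cap}}
\def\supp{\operatorname{supp}}

\begin{document}

\title{Arestov's $L^p$ inequality on compact subsets of the circle and the line, and the Pell--Abel equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bernstein inequality in $L^p$ is proved with constant one, for all $0\le p<\infty$ and all degrees, on every compact subset of positive capacity of the circle or the line. The derivative is normalized by the equilibrium density, and the integrals are taken with respect to the equilibrium measure. The earlier results of Nagy--To\'okos, Totik--Varga and Nagy--Varga concern finitely many intervals and contain a factor $1+o(1)$. The main case is Arestov's range $0\le p<1$, in which the analogous statement for rational functions is shown to be false. The proof compares the zeros of two differentials of the third kind on a hyperelliptic curve. For $p>0$, equality holds exactly for the multiples of Chebyshev polynomials given by solutions of the Pell--Abel equation. Zygmund's inequality for real polynomials and Mahler's inequality for critical points are extended as well.
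\end{abstract}

\tableofcontents

\section{Introduction}

The integral form of Bernstein's inequality for a trigonometric polynomial $T$ of degree at most $n$,
\begin{equation}
\label{classical}
\int_0^{2\pi}\Big|\frac{T'(t)}{n}\Big|^p dt\le\int_0^{2\pi}|T(t)|^p\,dt,
\end{equation}
was established by Zygmund \cite{Zygmund} for $p\ge1$ and, half a century later, by Arestov \cite{Arestov} for $0\le p<1$. For $p=0$ the power is replaced by the logarithm. The first range follows from an interpolation formula and convexity. The second depends on the location of complex zeros, see \cite{GL,QZ,Erdelyi}. We are concerned with the form which (\ref{classical}) takes when the period is replaced by a compact subset $E$ of the unit circle $\T$.

Let $\mu$ be the equilibrium measure of $E$ and $\omega$ its density with respect to arc length, and put
\begin{equation*}
DT=\frac{T'}{2\pi n\,\omega}.
\end{equation*}
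In the uniform norm one has $|DT|\le\max_E|T|$ in the interior of $E$, for every $n$. This is due to Lukashov \cite{Lukashov}; the version for algebraic polynomials on a real set is due to Baran \cite{Baran} and Totik \cite{Totik}. In integral norms, for $E$ a finite union of arcs, the known estimate is
\begin{equation}
\label{asymptotic}
\int|DT|^p\,d\mu\le(1+o(1))\int|T|^p\,d\mu,\qquad n\to\infty .
\end{equation}
It was proved for $p\ge1$ by Nagy and To\'okos \cite{NT} in the algebraic case and by Totik and Varga \cite{TV} in the trigonometric case, and for $0<p<1$ by Nagy and Varga \cite{NV}. These papers also show that (\ref{asymptotic}) is asymptotically sharp.

What happens for a fixed degree in inequalities containing the factor $1+o(1)$ is a question raised in the survey of Kalmykov, Nagy and Totik, see Problem 1 of \cite{KNT} and the comment after it. As explained there, this factor cannot in general be dropped from Markov's inequality on several intervals, nor from Bernstein's inequality on Jordan curves. To our knowledge, it has been unknown whether it can be dropped from (\ref{asymptotic}).

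We prove that it can. For every compact $E\subset\T$ of positive capacity, every $n$, and every $T$ of degree at most $n$ with complex coefficients,
\begin{equation}
\label{intro_main}
\int|DT|^p\,d\mu\le\int|T|^p\,d\mu,\qquad 0<p<\infty,
\end{equation}
and the same holds for $p=0$ (Theorem \ref{thm_main}). For a compact set $K\subset\R$ and an algebraic polynomial $P$ of degree at most $n$ this becomes
\begin{equation}
\label{intro_line}
\int_K\Big|\frac{P'(x)}{n\pi\,\omega_K(x)}\Big|^p\omega_K(x)\,dx\le\int|P|^p\,d\mu_K .
\end{equation}
We also find all cases of equality for $p>0$ (Theorem \ref{thm_equality}).

Let us describe the difficulty for $p<1$. On the full circle one first treats $p=0$, applies the result to $T+\zeta e^{\ii nt}$, and averages over $\zeta$, see \cite{QZ,Erdelyi}. On a union of arcs, the role of $t$ is played by an Abelian integral $\Theta$ on a hyperelliptic curve. The function $e^{\ii n\Theta}$ is in general multivalued, and $|T+\zeta e^{\ii n\Theta}|$ takes different values on the two sides of $E$. Moreover, the inequality depends on more than the existence of a sharp uniform estimate. Rational functions with fixed poles satisfy such an estimate, and we show that they violate the analogue of (\ref{intro_main}) for every $0\le p<1$.

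Our first step is to replace the sum $T+\zeta e^{\ii n\Theta}$ by the vector
$$
F=(\Re T,\ \Im T,\ s\cos n\Theta,\ s\sin n\Theta),\qquad s>0 .
$$
The periods of $\Theta$ act on $F$ by real rotations. The Lie norm of the analytic continuation of $F$ is therefore single-valued, and its logarithm is subharmonic. This yields a pointwise bound for $s^2+|DT|^2$ in terms of the harmonic extension of $\log(s^2+|T|^2)$.

Our second step is to integrate this bound. The harmonic extension is symmetric with respect to the circle. This forces the associated differential to vanish only in the gaps of $E$, and at most once in each. The differential $d\Theta$ vanishes in each gap at the point where the Green function is largest. The Poisson--Jensen formula then gives
$$
\int\log(s^2+|DT|^2)\,d\mu\le\int\log(s^2+|T|^2)\,d\mu,
$$
and integration in $s$ gives (\ref{intro_main}) for $p<2$. The remaining exponents are obtained by convexity, after moving the branch points so that the periods of $d\Theta$ become rational multiples of $\pi$.

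Several ingredients are known in other settings. The Lie norm is the homogeneous form of Lundin's extremal function of the real ball \cite{Lundin}, and derivatives of extremal functions were used for uniform Bernstein inequalities by Baran \cite{Baran}. Sums of the Green function over one point in each gap are familiar from \cite{Widom,SY}. Approximation by sets with rational harmonic measures goes back to \cite{Robinson,Bogatyrev,Peherstorfer,Totik}. The matrices of Section \ref{sect_convex} are a version of the Floquet matrices of periodic CMV operators \cite{Simon}.

The paper is organized in the following way. Section \ref{sect_measure} collects facts about the equilibrium measure and its dependence on the set. Section \ref{sect_log} contains the logarithmic inequality, and Section \ref{sect_convex} treats convex functions. Arbitrary compact subsets of the circle and the line are considered in Section \ref{sect_general}. Extremal polynomials are determined in Section \ref{sect_equality}. Section \ref{sect_conclusion} gives the counterexample for rational functions and says what remains open.

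\section{Equilibrium measure}
\label{sect_measure}

\subsection{Green function and density}

For the standard facts of potential theory used below we refer to \cite{Ransford}. The case $E=\T$ is (\ref{classical}), so from now on $E\ne\T$ is a compact subset of $\T$ of positive capacity. Let $\D$ be the unit disk, $\Omega=\overline\C\setminus E$, and let $g(z,w)$ be the Green function of $\Omega$. The domain $\Omega$ is invariant under $z\mapsto z^*=1/\bar z$, so $\mu$ is its harmonic measure both at $\infty$ and at $0$. Put
\begin{equation}
\label{G}
G(z)=g(z,0)+g(z,\infty)=2\int\log|z-\zeta|\,d\mu(\zeta)-\log|z|-2\log\cp E .
\end{equation}
Then $G(z^*)=G(z)$, and $G=2g(\cdot,0)$ on $\T\setminus E$. We denote by $B$ the holomorphic function in $\D$ such that
\begin{equation}
\label{B}
|B(z)|=e^{-G(z)}\le|z|,\qquad B'(0)=(\cp E)^2 .
\end{equation}

We write $z=e^{-y+\ii t}$, so that $y>0$ in $\D$. For a real function $H$ we put
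$$
C_H=-2z\frac{\partial H}{\partial z}=\frac{\partial H}{\partial y}+\ii\frac{\partial H}{\partial t}.
$$
By (\ref{G}), $C_G(z)=\int\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta)$. Thus $\partial G/\partial y$ is the Poisson integral of $\mu$ in $\D$. Denote its radial limit by $\rho(t)$. By Fatou's theorem, the absolutely continuous part of $\mu$ is $d\mu_{\rm ac}=\rho\,dt/2\pi$, that is $\rho=2\pi\omega$. With respect to the singular part $\mu_{\rm s}$ we have $\rho=\infty$ almost everywhere.

\begin{lemma}
\label{lemma_density}
For Lebesgue almost every $e^{\ii t}\in E$,
\begin{equation}
\label{density}
\rho(t)=1+\frac1\pi\int_{\T\setminus E}\frac{G(\zeta)}{|\zeta-e^{\ii t}|^2}\,|d\zeta| .
\end{equation}
\end{lemma}
{\it Proof.} The function $G-y$ is bounded and harmonic in $\D$, and tends to zero at quasi every point of $E$. Therefore, with $r=e^{-y}$,
$$
\frac{G(re^{\ii t})}{y}=1+\frac{1-r^2}{2\pi r y}\int_{\T\setminus E}\frac{G(\zeta)\,|d\zeta|}{|\zeta-e^{\ii t}|^2+(1-r)^2/r}.
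$$
Let $e^{\ii t}$ be a regular point of $E$ at which $\rho$ exists, and let $r\to1$. The left hand side tends to $\rho(t)$ by l'Hospital's rule, and the integral converges monotonically.
$\Box$

\smallskip
Throughout the paper $n\ge1$ is fixed and $T=\sum_{k=-n}^nc_kz^k$ has complex coefficients. A prime on a function defined on $\T$ means $d/dt$. We write $T=T_1+\ii T_2$, where the Laurent polynomials $T_1,T_2$ are real on $\T$. Since $\rho\ge1$, the function
$$
DT=\frac{T'}{n\rho}
$$
is defined $\mu$-almost everywhere and is bounded. It vanishes $\mu_{\rm s}$-almost everywhere.

\subsection{Finite unions of arcs}
\label{sect_arcs}

Let $E$ consist of disjoint nondegenerate closed arcs $I_1,\dots,I_q$ with endpoints $u_1,\dots,u_{2q}$. The components of $\T\setminus E$ are called gaps. We identify $\Omega$ with one sheet of the hyperelliptic curve
\begin{equation}
\label{curve}
v^2=(z-u_1)\cdots(z-u_{2q}).
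\end{equation}
The boundary $\Gamma$ of this sheet consists of $q$ analytic ovals. Each oval covers an arc twice; we call its two halves the inner side, approached from $\D$, and the outer side. At $u_j$ the local parameter is $\sqrt{z-u_j}$. A harmonic function with real analytic boundary values on $\Gamma$ continues harmonically across $\Gamma$. This applies to $G$, and by Hopf's lemma $dG$ has no zeros on $\Gamma$.

Let $\Theta$ be the multivalued holomorphic function with $\Im\Theta=G$. Its branches differ by real constants, and
$$
d\Theta=C_G\,\frac{dz}{\ii z}
$$
is a differential of the third kind. Along $\Gamma$ we have $d\Theta=\rho\,dt$ on the inner side and $d\Theta=-\rho\,dt$ on the outer side. The periods of $d\Theta$ around $0$ and $\infty$ are $\pm2\pi$, and its period along the $j$th oval is $\pm4\pi\mu(I_j)$. We choose the additive constant so that $B=e^{\ii\Theta}$ in $\D$. We say that $E$ has {\it rational periods} if all $\mu(I_j)$ are rational.

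\subsection{Variation of the set}

Objects attached to a set $E_m$ will carry the index $m$.

\begin{lemma}
\label{lemma_approx}
Every $E$ is the intersection of a decreasing sequence of finite unions of arcs $E_m\neq\T$ with rational periods. For such a sequence, $\cp E_m\to\cp E$, $\mu_m\to\mu$ weakly, and $\rho_m$ increases to $\rho$ Lebesgue almost everywhere on $E$. If $\Psi$ is continuous on $\C^2$ and $\Psi(u,v)\ge\Psi(u,0)\ge0$, then
\begin{equation}
\label{lsc}
\int\Psi(T,DT)\,d\mu\le\liminf_{m\to\infty}\int\Psi(T,D_mT)\,d\mu_m .
\end{equation}
\end{lemma}
{\it Proof.} A single arc has rational periods. Given $q\ge2$ arcs and a small $\delta>0$, prolong the $j$th arc at one end by the length $x_j\in(0,\delta)$, for $j<q$. Let $\nu_j(x)$ be the equilibrium measure of the $j$th arc of the resulting set. It is continuous in $x$. By the maximum principle it strictly decreases when other arcs are prolonged.

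We claim that $x\mapsto(\nu_1,\dots,\nu_{q-1})$ is injective. Let $x\ne\tilde x$. We may assume that $S=\{j: x_j>\tilde x_j\}$ is not empty. Let $\hat x$ be the coordinatewise minimum of $x$ and $\tilde x$. Since $q\notin S$ and $\sum_{j=1}^q\nu_j=1$, we have
$$
\sum_{j\in S}\nu_j(x)>\sum_{j\in S}\nu_j(\hat x)\ge\sum_{j\in S}\nu_j(\tilde x),
$$
which proves the claim. By invariance of domain the image is open, and so it contains a rational point. To obtain $E_m$, apply this to the closed $\delta_m$-neighbourhood of $E$ in $\T$ with $\delta<\delta_m$, where $\delta_1$ is small and $\delta_{m+1}=\delta_m/2$.

For a decreasing sequence of compact sets the capacities and the equilibrium measures converge, and $G_m$ increases to $G$ in $\Omega$. Hence $\rho_m$ increases to $\rho$ almost everywhere on $E$, by (\ref{density}). It follows that $\mu_m|_E\to\mu_{\rm ac}$ in total variation, and therefore $\mu_m|_{E_m\setminus E}\to\mu_{\rm s}$ weakly. Inequality (\ref{lsc}) follows by using Fatou's lemma on $E$ and the bound $\Psi(T,D_mT)\ge\Psi(T,0)$ on $E_m\setminus E$.
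$\Box$

\section{Hyperelliptic curves and the logarithmic inequality}
\label{sect_log}

In this section $E$ is a finite union of arcs, with arbitrary periods. For a function $\Phi$ on $[0,\infty)$ we consider the two inequalities
\begin{equation}
\label{bern}
\int\Phi(|DT|)\,d\mu\le\int\Phi(|T|)\,d\mu,
\end{equation}
\begin{equation}
\label{zyg}
\frac1{2\pi}\int_0^{2\pi}\!\!\int\Phi\big(|T\cos\alpha+DT\sin\alpha|\big)\,d\mu\,d\alpha\le\int\Phi(|T|)\,d\mu .
\end{equation}

\begin{theorem}
\label{thm_log}
For every $s>0$, inequalities (\ref{bern}) and (\ref{zyg}) hold with $\Phi(x)=\log(1+x^2/s^2)$.
\end{theorem}

The proof rests on two lemmas. The first one compares the zeros of two differentials. The second one constructs a suitable differential from $T$.

\subsection{Position of the zeros}

Let $h$ be the solution of the Dirichlet problem in $\Omega$ whose data on both sides of $E$ are given by the same real analytic real function on $\T$. Put $H=G+h$ and
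\begin{equation}
\label{Lambda}
\Lambda=\frac{\partial H}{\partial G}=\frac{C_H}{C_G}.
\end{equation}
This function is meromorphic in a neighbourhood of $\Omega\cup\Gamma$ on the curve (\ref{curve}) and has no poles on $\Gamma$. Moreover $\Lambda(0)=\Lambda(\infty)=1$. Since $H(z^*)=H(z)$, we have $C_H(z^*)=-\overline{C_H(z)}$ and $\Lambda(z^*)=\overline{\Lambda(z)}$. In particular, $|\Lambda|$ and $\Re\Lambda$ take the same values on the two sides of $E$.

\begin{lemma}
\label{lemma_zeros}
If $\Re\Lambda>0$ on $\Gamma$, then $\int\log|\Lambda|\,d\mu\le0$.
\end{lemma}
{\it Proof.} The function $C_H$ is holomorphic in $\D$, with $C_H(0)=1$. It is continuous up to $\T$ except at the points $u_j$, where it is $O(|z-u_j|^{-1/2})$. So it belongs to the Hardy class $H^1$. Its real part vanishes in the gaps by symmetry, and equals $\rho\Re\Lambda$ on $E$. Hence
$$
C_H(z)=\int\frac{\zeta+z}{\zeta-z}\,d\nu(\zeta),\qquad d\nu=\Re\Lambda\,d\mu,
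$$
first in $\D$ and then in $\Omega$. The measure $\nu$ is positive. Thus $\Re C_H$ is positive inside $\T$ and negative outside $\T$. In a gap,
$$
C_H(e^{\ii t})=\ii\int\cot\frac{t-\tau}{2}\,d\nu(e^{\ii\tau}),
$$
and the last integral has a negative derivative in $t$. Therefore all zeros $z_j$ of $C_H$ in $\Omega$ are simple and lie in the gaps, with at most one in each gap.

The same holds for $C_G$. The function $G$ is positive in a gap and vanishes at its ends. So $C_G$ has exactly one zero $\xi_j$ in the $j$th gap, namely the point where $G$ attains its maximum over that gap. The Poisson--Jensen formula for $\Lambda$ in $\Omega$ at the point $0$ gives
$$
\int\log|\Lambda|\,d\mu=\sum_jg(z_j,0)-\sum_jg(\xi_j,0)=\frac12\sum_jG(z_j)-\frac12\sum_jG(\xi_j)\le0 .
$$
$\Box$

\subsection{The Lie norm}

For $Z=X+\ii Y$ with $X,Y\in\R^4$, the Lie norm $L(Z)$ is defined by
\begin{equation}
\label{Lie}
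L(Z)^2=|X|^2+|Y|^2+2|X\wedge Y|,\qquad |X\wedge Y|^2=|X|^2|Y|^2-(X\cdot Y)^2 .
\end{equation}
It is the sum of the singular values of the real $4\times2$ matrix $(X,Y)$, and so it is a norm over $\R$. Multiplication of $Z$ by $e^{\ii\alpha}$ multiplies this matrix on the right by a rotation. Hence $L$ is a norm over $\C$. It is invariant under the real group $O(4)$, it satisfies $L(Z)\ge|Z|$, and it coincides with the Euclidean norm on $\R^4$. As for any complex norm, the logarithm of $L$ of a holomorphic vector function is subharmonic.

Fix $s>0$ and put
$$
F=(T_1,\ T_2,\ s\cos n\Theta,\ s\sin n\Theta),\qquad M=\sqrt{s^2+|T|^2}\quad\mbox{on }\T .
$$
On $\Gamma$ the vector $F$ is real and $|F|=M$. From now on $h$ is the solution of the Dirichlet problem with the data $\frac1n\log M$, and $H$, $\Lambda$ are defined as in (\ref{Lambda}). Finally, let
$$
W=nH-\log L(F).
$$

\begin{lemma}
\label{lemma_Lie}
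The function $W$ is single-valued, superharmonic and nonnegative in $\Omega$, and tends to zero on $E$. On the inner side of $E$, away from the endpoints,
\begin{equation}
\label{ReIm}
n\rho\Im\Lambda=\frac{F\cdot F'}{M^2},\qquad
n\rho\Re\Lambda=\frac{|F\wedge F'|}{M^2}+\frac{\partial W}{\partial y},\qquad \frac{\partial W}{\partial y}\ge0,
\end{equation}
where $\partial/\partial y$ is the one-sided derivative at $y=0$. Moreover, $\Re\Lambda\ge s/M$ on $\Gamma$.
\end{lemma}
{\it Proof.} Two branches of $F$ differ by a real rotation of the last two coordinates. So $\log L(F)$ is single-valued and subharmonic in $\Omega\setminus\{0,\infty\}$. It tends to $\log M$ on $E$. In $\D$ we have
\begin{equation}
\label{Wdisk}
W=nh-\log L(B^nF),\qquad
B^nF=\Big(B^nT_1,\ B^nT_2,\ s\,\frac{B^{2n}+1}{2},\ s\,\frac{B^{2n}-1}{2\ii}\Big).
\end{equation}
The vector $B^nF$ is holomorphic in $\D$, and $|B^nF|\ge s/\sqrt2$. Thus $W$ is continuous and superharmonic at $0$, and in the same way at $\infty$. The minimum principle gives $W\ge0$.

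Near an interior point of an arc, $F$ continues from the inner side as a holomorphic function of $t+\ii y$. Therefore $F(e^{-y+\ii t})=F+\ii yF'+O(y^2)$, with real $F$ and $F'$ on the right. By (\ref{Lie}),
$$
\log L\big(F(e^{-y+\ii t})\big)=\log M+y\,\frac{|F\wedge F'|}{M^2}+O(y^2),\qquad y\downarrow0 .
$$
Since $\rho\Lambda=C_H=\partial H/\partial y+\ii\,\partial H/\partial t$ and $nH=\log|F|$ on $E$, we obtain (\ref{ReIm}).

The unit vector $(0,0,-\sin n\Theta,\cos n\Theta)$ is orthogonal to $F$, and the component of $F'$ along it is $sn\rho$. Hence $|F\wedge F'|\ge Msn\rho$ and $\Re\Lambda\ge s/M$. This bound extends to all of $\Gamma$ by symmetry and continuity.
$\Box$

\subsection{Proof of Theorem \ref{thm_log}}

On the inner side of $E$ consider the real vector
$$
F\cos\alpha+\frac{F'}{n\rho}\sin\alpha .
$$
Its last two coordinates are $s\cos(n\Theta+\alpha)$ and $s\sin(n\Theta+\alpha)$. So the square of its length is $s^2+|T\cos\alpha+DT\sin\alpha|^2$. By (\ref{ReIm}), its component along $F/M$ equals $M(\cos\alpha+\Im\Lambda\sin\alpha)$, and its component orthogonal to $F$ has length at most $M\Re\Lambda\,|\sin\alpha|$. Consequently
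\begin{equation}
\label{pointwise}
s^2+|T\cos\alpha+DT\sin\alpha|^2\le(s^2+|T|^2)\,|\cos\alpha-\ii\Lambda\sin\alpha|^2 .
\end{equation}
Put $\alpha=\pi/2$, take logarithms and integrate with respect to $\mu$. Lemma \ref{lemma_zeros} then gives (\ref{bern}).

To prove (\ref{zyg}), write $2(\cos\alpha-\ii\Lambda\sin\alpha)=(1-\Lambda)e^{\ii\alpha}+(1+\Lambda)e^{-\ii\alpha}$. Since $\Re\Lambda>0$, Jensen's formula gives
$$
\frac1{2\pi}\int_0^{2\pi}\log|\cos\alpha-\ii\Lambda\sin\alpha|\,d\alpha=\log\Big|\frac{1+\Lambda}{2}\Big| .
$$
The function $(1+\Lambda)/2$ is the function (\ref{Lambda}) constructed from $h/2$, and its real part is positive on $\Gamma$. By Lemma \ref{lemma_zeros}, the $\mu$-integral of the right hand side is not positive. Together with (\ref{pointwise}) this proves (\ref{zyg}).
$\Box$

\section{Rational periods and convex functions}
\label{sect_convex}

The result of this section is needed only for the exponents $p\ge2$.

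\begin{theorem}
\label{thm_convex}
Let $E$ be a finite union of arcs with rational periods. Then (\ref{bern}) and (\ref{zyg}) hold for every convex nondecreasing function $\Phi$.
\end{theorem}

Choose an integer $N\ge1$ such that all $2N\mu(I_j)$ are integers. By Section \ref{sect_arcs}, the function $b=e^{\ii N\Theta}$ is single-valued near $\Omega\cup\Gamma$. Its only zeros are $0$ and $\infty$, both of order $N$. It maps $\Gamma$ onto $\T$ as an unramified covering of degree $2N$. For $\theta\in\R$ let $P_1(\theta),\dots,P_{2N}(\theta)$ be the points of $\Gamma$ at which $b=e^{\ii N\theta}$.

The probability measure $d\sigma=|d\Theta|/4\pi$ on $\Gamma$ is the mean of the harmonic measures at $0$ and $\infty$. It equals $\mu/2$ on each side of $E$, and
\begin{equation}
\label{fibre}
\int_\Gamma f\,d\sigma=\frac1{2\pi}\int_0^{2\pi}\frac1{2N}\sum_{j=1}^{2N}f(P_j(\theta))\,d\theta,
\qquad \frac{d}{d\theta}T(P_j(\theta))=\pm n\,DT(P_j(\theta)),
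\end{equation}
with the plus sign on the inner side.

\begin{lemma}
\label{lemma_matrix}
There is a trigonometric polynomial $\mathcal M(\theta)$ of degree at most $n$, with $2N\times2N$ matrix coefficients, having the following property. Outside a discrete set of values of $\theta$ there is an orthonormal basis $v_1(\theta),\dots,v_{2N}(\theta)$ of $\C^{2N}$, locally analytic in $\theta$, such that $\mathcal M(\theta)v_j(\theta)=T(P_j(\theta))\,v_j(\theta)$.
\end{lemma}
{\it Proof.} For $k\in\Z$ let $\mathcal A_k$ be the space of functions meromorphic near $\Omega\cup\Gamma$ which are holomorphic away from $0,\infty$ and have order at least $k$ at these two points. Let $\mathcal H_k$ be its closure in $L^2(\sigma)$.

For $f\in\mathcal A_k$ the function $|f|e^{kG}$ is subharmonic in $\Omega$ and equals $|f|$ on $\Gamma$. Hence the coefficient of $z^k$ at $0$ and the coefficient of $z^{-k}$ at $\infty$ are bounded functionals in the norm of $L^2(\sigma)$. Their common kernel in $\mathcal A_k$ is $\mathcal A_{k+1}$. They are independent, as one sees from the functions $b^lz^{\pm(k-lN)}$ with $lN>k$. Therefore $\mathcal H_k\ominus\mathcal H_{k+1}$ has dimension two.

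For $0\le k<N$ choose an orthonormal basis $e_{k,1},e_{k,2}$ of this space. Multiplication by $b$ is unitary and maps $\mathcal H_k$ onto $\mathcal H_{k+N}$. So $b^le_{k,1},b^le_{k,2}$ is an orthonormal basis of $\mathcal H_{k+lN}\ominus\mathcal H_{k+lN+1}$, for every $l\in\Z$.

For almost every $\theta$ define the square matrix $V(\theta)$, with rows $j$ and columns $(k,i)$, by
$$
V(\theta)_{j,(k,i)}=(2N)^{-1/2}e^{-\ii k\theta}e_{k,i}(P_j(\theta)).
$$
For a bounded function $f$ on $\Gamma$ put $\mathcal M_f=V^*\,{\rm diag}\big(f(P_j)\big)\,V$. By (\ref{fibre}), the entry of $\mathcal M_f$ in row $(k',i')$ and column $(k,i)$ is integrable and has the Fourier series
\begin{equation}
\label{fourier}
\sum_{l\in\Z}\big\langle fe_{k,i},\,b^le_{k',i'}\big\rangle_{L^2(\sigma)}\,e^{\ii(k'+lN-k)\theta}.
\end{equation}
Taking $f=1$, we see that $V$ is unitary almost everywhere.

On $\Gamma$ both $T$ and $\overline T$ coincide with elements of $\mathcal A_{-n}$. Multiplication by either of them maps $\mathcal H_k$ into $\mathcal H_{k-n}$. So for $f=T$ the terms of (\ref{fourier}) with $|k'+lN-k|>n$ vanish, and $\mathcal M_T$ coincides almost everywhere with a trigonometric polynomial $\mathcal M$ of degree at most $n$. Likewise $\mathcal M_z$ coincides with a trigonometric polynomial $\mathcal Z$. By continuity, for all $\theta$ the matrix $\mathcal Z(\theta)$ is unitary with eigenvalues $z(P_j(\theta))$, and $\mathcal M=T(\mathcal Z)$.

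The holomorphic function $\overline{b(z^*)}$ has the same modulus as $b$, so it is a constant multiple of $b$. Hence the product of the values of $b$ at two points of $\Gamma$ over the same $z$ is a constant. The eigenvalues of $\mathcal Z(\theta)$ are thus distinct unless $e^{2\ii N\theta}$ equals this constant. For all other $\theta$ we take for $v_j$ the unit eigenvectors of $\mathcal Z$.
$\Box$

\smallskip
{\it Proof of Theorem \ref{thm_convex}.} Let $\alpha\notin\pi\Z$. We use the classical interpolation formula of M.~Riesz type, see \cite[Chapter 11]{Boas}:
\begin{equation}
\label{riesz}
\mathcal M(\theta)\cos\alpha+\frac1n\frac{d\mathcal M}{d\theta}(\theta)\sin\alpha=\sum_{l\in\Z}(-1)^l\lambda_l\,\mathcal M(\theta_l),
\qquad \lambda_l=\frac{\sin^2\alpha}{(\alpha+l\pi)^2},\quad\theta_l=\theta+\frac{\alpha+l\pi}{n}.
\end{equation}
Here $\sum_l\lambda_l=1$. For the exponential $e^{\ii nx\theta}$ with $|x|\le1$, formula (\ref{riesz}) is the Fourier expansion of $(\cos\alpha+\ii x\sin\alpha)e^{-\ii\alpha x}$ on $[-1,1]$.

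Since $\mathcal M$ is normal and $|v_j|=1$, the derivative of the eigenvalue $T(P_j(\theta))$ is $\langle\frac{d\mathcal M}{d\theta}v_j,v_j\rangle$. Taking diagonal entries of (\ref{riesz}) in the basis $v_j(\theta)$, we get, for all but countably many $\theta$,
$$
(T\cos\alpha\pm DT\sin\alpha)(P_j(\theta))=\sum_{l\in\Z}(-1)^l\lambda_l\sum_{i=1}^{2N}|\langle v_i(\theta_l),v_j(\theta)\rangle|^2\,T(P_i(\theta_l)).
$$
For each $l$ the matrix $|\langle v_i(\theta_l),v_j(\theta)\rangle|^2$ is doubly stochastic. Apply Jensen's inequality, sum over $j$, and integrate in $\theta$ using (\ref{fibre}). The result is
$$
\frac12\sum_\pm\int\Phi\big(|T\cos\alpha\pm DT\sin\alpha|\big)\,d\mu\le\int\Phi(|T|)\,d\mu .
$$
The value $\alpha=\pi/2$ gives (\ref{bern}), and the mean over $\alpha$ gives (\ref{zyg}).
$\Box$

\section{Arbitrary compact sets}
\label{sect_general}

\subsection{Subsets of the circle}

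Put $\gamma_p=\frac1{2\pi}\int_0^{2\pi}|\cos\alpha|^p\,d\alpha$.

\begin{theorem}
\label{thm_main}
Let $E\ne\T$ be a compact subset of $\T$ of positive capacity, and let $T$ be a trigonometric polynomial of degree at most $n$ with complex coefficients. Then
\begin{equation}
\label{main_p}
\int|DT|^p\,d\mu\le\int|T|^p\,d\mu,\qquad 0<p<\infty,
\end{equation}
\begin{equation}
\label{main_log}
\int\log(s^2+|DT|^2)\,d\mu\le\int\log(s^2+|T|^2)\,d\mu,\qquad s\ge0,
\end{equation}
and (\ref{bern}) holds for every convex nondecreasing $\Phi$. If $T$ is real, then also
\begin{equation}
\label{main_zyg}
\gamma_p\int\big(T^2+(DT)^2\big)^{p/2}d\mu\le\int|T|^p\,d\mu,\qquad 0<p<\infty .
\end{equation}
\end{theorem}

\begin{remark}
{\rm Inequality (\ref{main_log}) with $s=0$ is the case $p=0$; its left hand side may equal $-\infty$. On the full circle and for $p\ge1$, inequality (\ref{main_zyg}) goes back to Zygmund \cite{Zygmund}.}
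\end{remark}

{\it Proof.} Take the sets $E_m$ from Lemma \ref{lemma_approx}. By scaling,
\begin{equation}
\label{mellin}
x^p=k_p\int_0^\infty\log\Big(1+\frac{x^2}{s^2}\Big)s^{p-1}ds,\qquad x\ge0,\quad 0<p<2,
\end{equation}
with a constant $k_p>0$. So (\ref{bern}) and (\ref{zyg}) hold on $E_m$ for $\Phi(x)=x^p$, by Theorem \ref{thm_log} if $p<2$ and by Theorem \ref{thm_convex} if $p\ge2$. For real $T$ and $\Phi(x)=x^p$, inequality (\ref{zyg}) coincides with (\ref{main_zyg}).

Now let $m\to\infty$. The right hand sides converge because $\mu_m\to\mu$ weakly. On the left hand sides we use (\ref{lsc}). For (\ref{main_zyg}) we take $\Psi=(|u|^2+|v|^2)^{p/2}$. For the other assertions we take $\Psi=\Phi(|v|)-\Phi(0)$, where $\Phi$ is $x^p$, or $\log(1+x^2/s^2)$, or a convex nondecreasing function. This proves everything except (\ref{main_log}) with $s=0$, which follows by monotone convergence.
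$\Box$

\subsection{Subsets of the line}

Let $K\subset\R$ be a compact set of positive capacity. Denote by $\mu_K$ its equilibrium measure, by $\omega_K$ the density of the absolutely continuous part of $\mu_K$, and by $g_K$ the Green function of $\overline\C\setminus K$ with pole at infinity.

\begin{corollary}
\label{cor_line}
Inequality (\ref{intro_line}) holds for every $0<p<\infty$ and every complex polynomial $P$ of degree at most $n$. The other assertions of Theorem \ref{thm_main} hold as well, with $T$, $DT$, $\mu$ replaced by $P$, $P'/(n\pi\omega_K)$, $\mu_K$. The quotient is taken to be zero on the singular part of $\mu_K$.
\end{corollary}
{\it Proof.} The assertions are invariant under affine maps, so we may assume $K\subset(-1,1)$. Put $E=\{e^{\ii t}:\cos t\in K\}$ and $T=P(\cos t)$. Then $G(z)=g_K((z+z^{-1})/2)$, and $\mu_K$ is the image of $\mu$ under $\cos t$. Hence $\rho(t)=\pi\omega_K(\cos t)\,|\sin t|$ almost everywhere on $E$, and $|DT|=|P'|/(n\pi\omega_K)$.
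$\Box$

\smallskip
The case $p=0$ is a statement about critical points. For the Green function $\log^+|z|$ of the exterior of the disk, the corresponding inequality is due to de Bruijn and Springer \cite{dBS} and Mahler \cite{Mahler}.

\begin{corollary}
Let $K$ be a union of $q$ disjoint nondegenerate closed intervals, and let $\xi_1,\dots,\xi_{q-1}$ be the critical points of $g_K$. For every nonconstant complex polynomial $P$, with zeros counted by multiplicity and $g_K=0$ on $K$,
$$
\sum_{P'(w)=0}g_K(w)\le\sum_{P(w)=0}g_K(w)+\sum_{j=1}^{q-1}g_K(\xi_j).
$$
\end{corollary}
{\it Proof.} We have $\pi\omega_K(x)=\prod_j|x-\xi_j|\,\prod_i|x-a_i|^{-1/2}$, where $a_1,\dots,a_{2q}$ are the endpoints, see \cite{Totik}. Also $\int\log|x-w|\,d\mu_K(x)=g_K(w)+\log\cp K$ for all $w\in\C$. Substitute these formulas into
$$
\int\log\Big|\frac{P'}{n\pi\omega_K}\Big|\,d\mu_K\le\int\log|P|\,d\mu_K,\qquad n=\deg P .
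$$
The leading coefficients and the terms with $\log\cp K$ cancel.
$\Box$

\section{Extremal polynomials and the Pell--Abel equation}
\label{sect_equality}

We call a real trigonometric polynomial $\Delta$ of degree exactly $n$ a {\it Pell polynomial} of $E$ if
\begin{equation}
\label{pell}
\supp\mu=\{z\in\C\setminus\{0\}:\ \Delta(z)\in[-1,1]\}.
\end{equation}
In this case $\supp\mu$, which differs from $E$ by a polar set, is a finite union of arcs. From a zero of $\Delta^2-1$ of multiplicity $l$ there issue exactly $l$ curves of the set (\ref{pell}). This set lies in $\T$. So the $2q$ endpoints of the arcs are simple zeros, and all other zeros are double. In other words, the Pell--Abel equation
\begin{equation}
\label{abel}
\Delta(z)^2-z^{-2n}Q(z)^2\prod_{j=1}^{2q}(z-u_j)=1
\end{equation}
holds with a polynomial $Q$, and $\Delta^2-1$ has $2n+q$ distinct zeros.

\begin{theorem}
\label{thm_equality}
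Let $E$ and $T\not\equiv0$ be as in Theorem \ref{thm_main}, and let $0<p<\infty$. Equality holds in (\ref{main_p}) if and only if $T$ is a complex multiple of a Pell polynomial of $E$ of degree $n$. A Pell polynomial also gives equality in (\ref{main_zyg}).
\end{theorem}

We first extract from the equality a formula for the uniform norm of $T$. Multiplying $T$ by a constant of modulus one, we may assume that $c_{-n}=|c_{-n}|e^{\ii\beta}$ and $\bar c_n=|c_n|e^{\ii\beta}$ with the same real $\beta$. Put
$$
A_\pm=(\cp E)^{2n}\big(|c_n|\pm|c_{-n}|\big).
$$
By (\ref{B}),
\begin{equation}
\label{leading}
(B^nT_1)(0)=e^{\ii\beta}A_+/2,\qquad (B^nT_2)(0)=\ii e^{\ii\beta}A_-/2 .
\end{equation}

\begin{lemma}
\label{lemma_norm}
If $T\not\equiv0$ and equality holds in (\ref{main_log}) for all $s>0$, then $\max_{\supp\mu}|T|=A_+$.
\end{lemma}
{\it Proof.} Fix $s>0$. Take $E_m$ from Lemma \ref{lemma_approx} and the corresponding functions $W_m$ from Lemma \ref{lemma_Lie}. By (\ref{Wdisk}) and (\ref{leading}),
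$$
(B_m^nF_m)(0)\to\tfrac12\big(e^{\ii\beta}A_+,\ \ii e^{\ii\beta}A_-,\ s,\ \ii s\big).
$$
A real rotation takes $(s,\ii s)$ to $e^{\ii\beta}(s,\ii s)$. So the limit has the same Lie norm as $\frac12(A_+,\ii A_-,s,\ii s)$, whose real and imaginary parts are orthogonal. Since $nh_m(0)=\int\log M\,d\mu_m$, we get
$$
\lim_{m\to\infty}W_m(0)=\eta:=\int\log M\,d\mu-\log\frac{\sqrt{s^2+A_+^2}+\sqrt{s^2+A_-^2}}{2}\ \ge0 .
$$

Suppose that $\eta>0$. The functions $h_m$ and $B_m^nF_m$ are uniformly bounded in $\D$, and $L(B_m^nF_m)\ge s/\sqrt2$. Hence the $W_m$ are equicontinuous at $0$. There is thus $r_0\in(0,1)$ such that $W_m\ge\eta/2$ on $|z|=r_0$ for all large $m$. The minimum principle in the annulus $r_0<|z|<1$ gives $W_m\ge\kappa y$ there, with $\kappa=\eta/(2\log(1/r_0))$. So $\partial W_m/\partial y\ge\kappa$ in (\ref{ReIm}), and therefore
$$
M^2|\Lambda_m|^2\ge\frac{|F_m'|^2+\kappa^2M^2}{n^2\rho_m^2}\ge s^2+|D_mT|^2+\frac{\kappa^2s^2}{n^2\rho_m^2}.
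$$
Divide by $s^2$, take logarithms and apply Lemma \ref{lemma_zeros}. Letting $m\to\infty$ and using Fatou's lemma on $E$, we obtain
$$
\int\log\Big(1+\frac{|DT|^2}{s^2}+\frac{\kappa^2}{n^2\rho^2}\Big)d\mu_{\rm ac}
\le\int\log\Big(1+\frac{|T|^2}{s^2}\Big)d\mu
=\int\log\Big(1+\frac{|DT|^2}{s^2}\Big)d\mu_{\rm ac}.
$$
The last equality is our assumption. This forces $\mu_{\rm ac}=0$, and then the middle integral vanishes. That is impossible, since $T\not\equiv0$ and $\mu$ has no atoms.

Thus $\eta=0$ for every $s>0$. For $a_1,a_2>0$, the mean of $\frac12\log(a_1^2\cos^2\alpha+a_2^2\sin^2\alpha)$ over a period is $\log\frac{a_1+a_2}{2}$. Hence
$$
\int\log(s^2+|T|^2)\,d\mu=\frac1{2\pi}\int_0^{2\pi}\log\big(s^2+A_+^2\cos^2\alpha+A_-^2\sin^2\alpha\big)\,d\alpha .
$$
Expanding in powers of $s^{-2}$, we see that $|T|^2$ and $A_+^2\cos^2\alpha+A_-^2\sin^2\alpha$ have the same moments. So they have the same essential supremum, which is $A_+^2$.
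$\Box$

\smallskip
{\it Proof of Theorem \ref{thm_equality}.} Denote by $g_0(x)=\log|x+\sqrt{x^2-1}|\ge0$ the Green function of the complement of $[-1,1]$.

Let $\Delta$ be a Pell polynomial. We may replace $E$ by $\supp\mu$. The maximum principle gives $g_0(\Delta)=nG$. So on the inner side of each arc we have $\Delta=\cos\varphi$, where $\varphi$ differs from $n\Theta$ by a real constant. Then $|D\Delta|=|\sin\varphi|$ and $d\mu=d\varphi/(2\pi n)$. At the ends of the arc, $\varphi\in\pi\Z$. This gives equality in (\ref{main_p}) and in (\ref{main_zyg}).

Conversely, suppose that equality holds in (\ref{main_p}). If $p\ge2$, write
$$
x^p=p(p-1)\int_0^\infty(x-c)_+\,c^{p-2}\,dc .
$$
By Theorem \ref{thm_main}, inequality (\ref{bern}) holds for each $\Phi(x)=(x-c)_+$. Both of its sides are continuous in $c$, so it is an equality for all $c\ge0$. For $c=0$ this is equality in (\ref{main_p}) with $p=1$. We may therefore assume that $p<2$. The same argument with (\ref{mellin}) gives equality in (\ref{main_log}) for all $s>0$.

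By Lemma \ref{lemma_norm}, $A_+>0$ and $|T|\le A_+$ on $\supp\mu$. Put $\Delta=T_1/A_+$. By (\ref{leading}) it has degree $n$. The function $g_0(\Delta)-nG$ is subharmonic in the domain $\overline\C\setminus\supp\mu$, and its upper limits on the boundary are not positive. Its value at $0$ is $\log|2(B^n\Delta)(0)|=0$. By the maximum principle it vanishes identically. Since $G>0$ in this domain, (\ref{pell}) holds.

Finally, $T_1^2+T_2^2\le A_+^2$ on $\supp\mu$. So $T_2$ vanishes at all $2n+q$ distinct zeros of $\Delta^2-1$. Its degree is at most $n$ and $q\ge1$. Hence $T_2\equiv0$ and $T=A_+\Delta$.
$\Box$

\begin{corollary}
Let $0<p<\infty$. For a fixed $n$, the best constant in (\ref{main_p}) equals one if $E$ has a Pell polynomial of degree $n$, and is less than one otherwise. A polynomial $P\not\equiv0$ gives equality in (\ref{intro_line}) if and only if it is a multiple of a real polynomial $R$ of degree $n$ with $\supp\mu_K=\{x\in\C:R(x)\in[-1,1]\}$.
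\end{corollary}
{\it Proof.} The space of polynomials has finite dimension, so the best constant is attained and Theorem \ref{thm_equality} applies. The second assertion follows by the substitution in the proof of Corollary \ref{cor_line}, since an even trigonometric polynomial is a polynomial in $\cos t$.
$\Box$

\section{Conclusion: rational functions and Arestov's class}
\label{sect_conclusion}

Lemma \ref{lemma_zeros} uses the fact that $G$ has only the two symmetric poles $0$ and $\infty$. The following example shows that, for $p<1$, the inequality itself fails once further poles are allowed.

Let $0<r<1$, and consider on the full circle the functions $f=T/|e^{\ii t}-r|^2$ with $T$ real of degree at most two. They satisfy the sharp uniform estimate
$$
|f'|\le\rho_r\max_\T|f|,\qquad \rho_r=1+\Pi_r,\qquad \Pi_r(t)=\frac{1-r^2}{|e^{\ii t}-r|^2},
$$
see \cite[Section 7.1]{BE}. Thus $\rho_r$ plays the role of $n\rho$. The function $f=\sin t$ belongs to this class.

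\begin{proposition}
Let $f=\sin t$ and $0<p<1$. For all $r$ sufficiently close to $1$,
$$
\int_{-\pi}^{\pi}\Big|\frac{f'}{\rho_r}\Big|^p\rho_r\,dt>\int_{-\pi}^{\pi}|f|^p\rho_r\,dt .
$$
The inequality for $p=0$ also fails for some functions of this class.
\end{proposition}
{\it Proof.} The difference of the two sides is $J_1-J_2$, where
$$
J_1=\int_{-\pi}^\pi|\cos t|^p\big((1+\Pi_r)^{1-p}-1\big)\,dt,\qquad J_2=\int_{-\pi}^\pi|\sin t|^p\,\Pi_r\,dt .
$$
Put $\varepsilon=1-r$ and $t=\varepsilon x$. Then $\varepsilon\Pi_r(\varepsilon x)$ tends to $2/(1+x^2)$, and it is bounded by a constant multiple of this function for $|x|\le\pi/\varepsilon$. Fatou's lemma and dominated convergence give
$$
\liminf_{\varepsilon\to0}\varepsilon^{-p}J_1\ge\int_\R\Big(\frac{1+x^2}{2}\Big)^{p}\frac{2\,dx}{1+x^2},\qquad
\lim_{\varepsilon\to0}\varepsilon^{-p}J_2=\int_\R|x|^p\,\frac{2\,dx}{1+x^2}<\infty .
$$
It remains to note that $(1+x^2)/2>|x|$ for $|x|\ne1$.

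For $p=0$ take $f=\cos t-1$. The measure $\rho_r\,dt/2\pi$ is the sum of the harmonic measures of $\D$ at $0$ and at $r$. Hence
$$
\frac1{2\pi}\int\log\Big|\frac{f'}{f}\Big|\,\rho_r\,dt=\frac1{2\pi}\int\log\Big|\frac{1+e^{\ii t}}{1-e^{\ii t}}\Big|\,\rho_r\,dt=\log\frac{1+r}{1-r}.
$$
Write $r=2a/(1+a^2)$ with $0<a<1$. Then $\rho_r=\frac{2}{1+a^2}\big|\frac{1-ae^{\ii t}}{1-re^{\ii t}}\big|^2$ and $(1-ar)^2=1-r^2$, so
$$
\frac1{2\pi}\int\rho_r\log\rho_r\,dt=2\log\frac{2}{1+a^2}-\log(1-r^2).
$$
The first integral exceeds the second by $2\log\frac{(1+a)^2}{2}$, which is positive for $a>\sqrt2-1$.
$\Box$

\smallskip
Two questions are not answered here. For a set without a Pell polynomial of degree $n$, we know that the best constant is less than one when $p>0$, but we do not know its value. Also, on the full circle Arestov \cite{Arestov} proved (\ref{bern}) for all $\Phi$ which are nondecreasing convex functions of $\log x$. Theorem \ref{thm_main} covers all powers and the logarithm, but not this whole class. We do not know whether (\ref{bern}) holds on every compact set for $\Phi(x)=\log^+x$.

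\end{document}
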